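\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\P{{\mathbf P}}
\def\A{{\mathbf A}}
\def\Sn{{\mathbf S}_n}
\def\An{{\mathbf A}_n}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Sp{\mathrm{Sp}}
\def\fchar{\mathrm{char}}
\def\gen{\mathrm{gen}}
\def\hB{\widehat{B}}
\def\hP{\widehat{P}}
\def\tP{\widetilde{P}}
\def\tH{\widetilde{H}}
\def\bM{\overline{M}}
\def\bl{\bar{\lambda}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Jacobians of $2$-covers without extra endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zarhin proved that in characteristic $\ne 2$ the jacobian of the double cover $y^2=f(x)$ has endomorphism ring $\Z$ if $n=\deg(f)\ge 7$ and the Galois group of $f\in K[x]$ is $\Sn$ or $\An$. We extend this theorem to every cover of the line whose monodromy group is a $2$-group and whose finite branch points are roots of $f$: the jacobian of such a cover has the same endomorphism algebra as the jacobian of its generic deformation. This remains true for $n=5,6$ if the Galois group of $f$ over $K(\sqrt{-1})$ is $\Sn$. The proof rests on an exact computation of the Galois image in the pro-$2$ braid group.
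\end{abstract}

\maketitle

\section{Introduction}

Consider a separable polynomial $f(x)$ of degree $n\ge 5$ over a field $K$ of characteristic $\ne 2$, and the jacobian $J(C_f)$ of the curve
$$C_f:y^2=f(x).$$
Suppose that the Galois group $\Gal(f)$ is the symmetric group $\Sn$ or the alternating group $\An$. Zarhin showed that the ring of geometric endomorphisms of $J(C_f)$ is $\Z$, first in characteristic zero \cite{Z1} and then in odd characteristic for $n\ge 9$ \cite{Z2}. In \cite{Z3} he settled $n=7,8$, and also $n=5,6$ provided that either $\fchar(K)\ne 3$, or $\Gal(f)=\Sn$ and $K\supset\F_9$.

Two further kinds of results are known under this Galois hypothesis. The first concerns cyclic covers $y^q=f(x)$ of prime power degree. Their endomorphism algebras are known in characteristic zero \cite{Z4,Xue,Z6}; in positive characteristic, ordinary jacobians with $q$ an odd prime are treated in \cite{Z5}. The second concerns the Galois image on the $2$-adic Tate module of $J(C_f)$. It contains an open subgroup of $\Sp_{2g}(\Z_2)$ when $n\ge 9$ \cite{Z2}, and Yelton \cite{Y2} proved that a closed subgroup of $\Sp_{2g}(\Z_2)$ lifting $\Sn$ contains the congruence subgroup of level $8$. See also \cite{BK,LSTX}.

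Our purpose is to treat at once all covers whose monodromy group is a $2$-group, abelian or not, in every characteristic $\ne 2$. We prove that for $n\ge 7$ placing the branch points at the roots of $f$ never enlarges the endomorphism algebra (Theorem \ref{main}). The case of degree $2$ is Zarhin's theorem. As an illustration we compute the endomorphism algebra for $y^{2^r}=f(x)$ in odd characteristic (Theorem \ref{super}).

To do this we replace the symplectic group by the pro-$2$ braid group, which governs all these covers, and determine the Galois image there (Theorem \ref{image}). It is classical that Hilbert's irreducibility theorem and a Frattini argument yield \emph{some} specializations with large image \cite[\S 10.6]{Serre}; for fundamental groups see \cite{MT,Hoshi}. Here \emph{every} polynomial with big Galois group turns out to be such a specialization. The idea of forcing a large image from the permutation group alone is that of \cite{Y2}, which is the closest earlier work. The values of $f'$ at the roots, which control our answer, appear in the $8$-division field of $J(C_f)$ in \cite{Y1}. The quotients of the braid group defined by linking numbers, and the question of their splitting over $\Sn$, are studied in \cite{DN}.

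We also discuss the degrees $5$ and $6$, and show by examples that the bound $n\ge 7$ cannot be lowered and the condition on the monodromy group cannot be dropped.

\section{Main result}
\label{mainr}

From now on $K$ is a field with $\fchar(K)\ne 2$, $K_a$ is an algebraic closure of $K$, and $\Gal(K)=\Aut(K_a/K)$. For an abelian variety $X$ we denote by $\End(X)$ its ring of geometric endomorphisms and put $\End^0(X)=\End(X)\otimes\Q$. Let $\alpha_1,\dots,\alpha_n\in K_a$ be the roots of a separable polynomial $f\in K[x]$.

A \emph{$2$-cover} is a finite separable morphism $Y\to\P^1$ of smooth connected projective curves over $K_a$ whose Galois closure has degree a power of $2$. Suppose that it is unramified outside $\alpha_1,\dots,\alpha_n,\infty$. Being tame, it deforms uniquely over $K_a[[\tau_1,\dots,\tau_n]]$ to a cover unramified outside the points $\alpha_i+\tau_i$ and $\infty$. We call the geometric generic fiber $Y^{\gen}$ the \emph{generic deformation} of $Y$. Specialization embeds $\End^0(J(Y^{\gen}))$ in $\End^0(J(Y))$.

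\begin{thm}
\label{main}
Let $f(x)\in K[x]$ be a separable polynomial of degree $n$ that satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $n\ge 7$ and $\Gal(f)=\Sn$ or $\An$;
\item[(ii)] $n=5$ or $6$, and the Galois group of $f$ over $K(\sqrt{-1})$ is $\Sn$.
\end{enumerate}
Then for every $2$-cover $Y\to\P^1$ unramified outside the roots of $f$ and $\infty$,
$$\End^0(J(Y))=\End^0(J(Y^{\gen})).$$
\end{thm}

\begin{rem}
The polynomial $x^n-x-1$ has Galois group $\Sn$ over $\Q$ \cite{Osada} and odd discriminant. So the theorem applies to it for all $n\ge 5$.
\end{rem}

We will derive Theorem \ref{main} from a statement about braids. Let $B_n$ be the braid group, with standard generators $\sigma_1,\dots,\sigma_{n-1}$, and let $P_n$ be the pure braid group. Completing $B_n$ with respect to the pro-$2$ topology of $P_n$, we obtain an exact sequence
$$1\to\hP_n\to\hB_n\to\Sn\to 1,$$
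in which $\hP_n$ is the pro-$2$ completion of $P_n$. Let $\lambda_{ij}:\hP_n\to\Z_2$ be the linking number of the strands $i$ and $j$. Put
$$d=(d_1,\dots,d_n):\hP_n\to\Z_2^n,\qquad d_i=\sum_{j\ne i}\lambda_{ij},\qquad N=\ker(d).$$
The group $N$ contains the commutator subgroup of $\hP_n$. Let $\Lambda\subset\Z_2^n$ be the lattice of vectors with coordinate sum $0$, and put $2^{\infty}\Lambda=0$.

Let $F\subset K_a$ be the quadratic closure of $K$, that is, its maximal pro-$2$ Galois extension. It has no quadratic extensions and contains all $2$-power roots of unity. Under (i) or (ii) the Galois group of $f$ over $F$ is $\An$. As we recall in Section \ref{fund}, the action on the roots lifts to a continuous homomorphism
$$\rho_f:\Gal(F)\to\hB_n.$$

\begin{thm}
\label{image}
Let $f$ be as in Theorem \ref{main} and put $H=\rho_f(\Gal(F))$. Let $m\le\infty$ be the supremum of the integers $k\ge0$ such that $f'(\alpha_1)$ is a $2^k$th power in $F(\alpha_1)$.
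\begin{enumerate}
\item[(a)] $H$ contains $N$.
\item[(b)] More precisely, $H\cap\hP_n=d^{-1}(2^m\Lambda)$, and $H$ is a subgroup of index $2^{m(n-1)}$ in the closed commutator subgroup of $\hB_n$.
\item[(c)] If $K$ is finitely generated over its prime field, then $m=\infty$ only if $f'(x)$ is constant.
\end{enumerate}
\end{thm}

Theorem \ref{image} is proven in Sections \ref{pimage} and \ref{pl}, and Theorem \ref{main} is deduced from it in Section \ref{noextra}. Since $F$ is also the quadratic closure of $K(\sqrt{-1})$, we assume in these proofs that $\sqrt{-1}\in K$. We also assume that $f$ is monic; this does not affect $m$.

\section{Fundamental groups}
\label{fund}

Let $U_n$ be the complement of the hyperplanes $x_i=x_j$ in the affine $n$-space over $\Z$. Then $V_n=U_n/\Sn$ is the scheme of monic separable polynomials of degree $n$. We write $\pi_1^{(2)}$ for the maximal pro-$2$ quotient of the \'etale fundamental group.

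The scheme $U_n\cong\mathbf{G}_a\times\mathbf{G}_m\times M_{0,n+1}$ is the complement of a relative normal crossings divisor in a smooth proper $\Z$-scheme \cite{Knudsen}. By the comparison and specialization theorems \cite[Exp. XII, XIII]{SGA1}, we therefore have $\pi_1^{(2)}(U_{n,k})\cong\hP_n$ for every algebraically closed field $k$ of characteristic $\ne 2$. These isomorphisms are functorial, so the following facts carry over from $\C$ to $k$.
\begin{enumerate}
\item[(F1)] The quotient of $\pi_1(V_{n,k})$ by the kernel of $\pi_1(U_{n,k})\to\hP_n$ is $\hB_n$.
\item[(F2)] For a suitable generator of $\Z_2(1)$, each $\lambda_{ij}$ is the Kummer character given by the $2$-power roots of $x_i-x_j$.
\item[(F3)] If $\pi$ is the group $\pi_1^{(2)}$ of a geometric fiber of $U_{n+1,k}\to U_{n,k}$, then $1\to\pi\to\hP_{n+1}\to\hP_n\to 1$ is exact.
\end{enumerate}
(Over $\C$, (F3) holds because $P_{n+1}$ is a semidirect product of a free group and $P_n$, and $P_n$ acts trivially on the abelianization of this free group.)

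\begin{lem}
\label{quad}
The map $\pi_1^{(2)}(U_{n,K_a})\to\pi_1^{(2)}(U_{n,F})$ is an isomorphism. Hence \textup{(F1)--(F3)} hold for $k=F$ as well.
\end{lem}

\begin{proof}
Since $F$ is infinite, $U_n$ has an $F$-point, and so $\pi_1(U_{n,F})=\pi_1(U_{n,K_a})\rtimes\Gal(F)$. By (F2), every character of $\hP_n$ of order $2$ extends to $\pi_1(U_{n,F})$. Thus $\Gal(F)$ acts trivially on the Frattini quotient of $\hP_n$, and hence acts on $\hP_n$ through a pro-$2$ group. But $\Gal(F)$ has no nontrivial pro-$2$ quotients. So it acts trivially on $\hP_n$ and has trivial image in $\pi_1^{(2)}(U_{n,F})$. The first assertion gives injectivity and the second gives surjectivity.
\end{proof}

Let $\Pi$ be the quotient of $\pi_1(V_{n,K})$ by the kernel of $\pi_1(U_{n,F})\to\hP_n$. It is an extension of $\Gal(F/K)$ by $\hB_n$. The point $f\in V_n(K)$ defines, up to conjugation, a homomorphism
$$\rho_f:\Gal(K)\to\Pi,$$
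which maps $\Gal(F)$ into $\hB_n$. Its composition with $\Pi\to\Sn$ is the action on the roots. We denote by $\tP$ the kernel of $\Pi\to\Sn$. Every homomorphism from $\pi_1(U_{n,K})$ to a finite $2$-group factors through $\tP$.

\section{Proof of Theorem \ref{image}}
\label{pimage}

Put $P=\hP_n$ and let $P=\gamma_1\supset\gamma_2\supset\cdots$ be its closed lower central series. For a pro-$2$ group $G$ we write $G^2$ for the closed subgroup generated by the squares. This is the Frattini subgroup: it contains all commutators, and no proper closed subgroup of $G$ maps onto $G/G^2$.

Let $M$ be the free $\Z_2$-module on the edges $e_{ij}=e_{ji}$ of the complete graph on $\{1,\dots,n\}$. The map $\lambda=\sum_{i<j}\lambda_{ij}e_{ij}$ identifies $P/\gamma_2$ with $M$. Put
$$M_0=\lambda(N)\cong N/\gamma_2,\qquad T=\gamma_2/\gamma_2^2\gamma_3.$$
We need three lemmas, which are proven in Section \ref{pl}.

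\begin{lem}
\label{one}
$\lambda(H\cap P)$ contains $M_0$.
\end{lem}

\begin{lem}
\label{two}
$H\cap\gamma_2$ maps onto $T$.
\end{lem}

\begin{lem}
\label{three}
$\gamma_3\subset N^2$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{image} (modulo Lemmas \ref{one}, \ref{two} and \ref{three})]
(a) The first two lemmas give $N=(H\cap N)\gamma_2^2\gamma_3$. By the third, $N=(H\cap N)N^2$. Hence $H\cap N=N$.

(b) Let $L=F(\alpha_1,\dots,\alpha_n)$, so that $H\cap P=\rho_f(\Gal(L))$. By (F2), $d_i\circ\rho_f$ is the Kummer character of $\Gal(L)$ attached to $\prod_{j\ne i}(\alpha_i-\alpha_j)=f'(\alpha_i)$. In view of (a), we have to show that $d(H\cap P)=2^m\Lambda$. This is clear if $m=\infty$.

Otherwise write $f'(\alpha_1)=\beta_1^{2^m}$ with a non-square $\beta_1\in F(\alpha_1)$, and let $\beta_i\in F(\alpha_i)$ be the conjugates of $\beta_1$. Then $d(H\cap P)=2^mD$, where $D\subset\Z_2^n$ is the image of $\Gal(L)$ under the Kummer characters of $\beta_1,\dots,\beta_n$. It is an $\An$-submodule, and it lies in $\Lambda$ because $\prod\beta_i\in F$.

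Suppose that all elements of $D$ are constant vectors modulo $2$. Then all $\beta_i/\beta_1$ are squares in $L$, so $L(\sqrt{\beta_1})$ is Galois over $F$. As $\A_{n-1}$ has no subgroup of index $2$, we have $\sqrt{\beta_1}\notin L$. Thus $\Gal(L(\sqrt{\beta_1})/F)$ is a central extension of $\An$ by $\Z/2\Z$, and it splits over $\A_{n-1}$. By Schur's theorem there is only one non-split extension of this kind, and in it double transpositions lift to elements of order $4$. So our extension splits, and $F$ has a quadratic extension, which is absurd.

Hence there are $v\in D$ and a $3$-cycle $s$ such that $(1-s)v\not\equiv 0\bmod 2$. The vectors of $\Lambda$ supported on the three points moved by $s$ form a free module of rank one over the unramified quadratic extension $\Z_2[s]/(s^2+s+1)$ of $\Z_2$. So $(1-s)v$ generates this module, and it follows that $D=\Lambda$.

The closed commutator subgroup of $\hB_n$ is the kernel of the homomorphism $\hB_n\to\Z_2$, $\sigma_i\mapsto 1$. It contains $H$, because $H$ has no nontrivial pro-$2$ quotients. It maps onto $\An$ and meets $P$ in $d^{-1}(\Lambda)$. Since $d(P)\supset\Lambda$, the index of $H$ in it is $[\Lambda:2^m\Lambda]=2^{m(n-1)}$.

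(c) Let $m=\infty$. Let $L_0$ be the splitting field of $f$ over $K$, and let $L_\infty$ be obtained from $L_0$ by adjoining all $2$-power roots of unity. The normal subgroups $\Gal(L/F)=\An$ and $\Gal(L/L_\infty)$ of $\Gal(L/K)$ meet trivially, so they commute. Therefore the Kummer characters of $\Gal(L/L_\infty)$ attached to the $f'(\alpha_i)$ coincide, and $u=f'(\alpha_1)/f'(\alpha_2)$ is a $2^k$th power in $L_\infty$ for all $k$.

The abelian group $\Gal(L_\infty/L_0)$ contains an element with cyclotomic character $c\ne 1$, and $c-1$ kills all the groups $\mathrm{H}^1(\Gal(L_\infty/L_0),\mu_{2^k})$. So a fixed positive power of $u$ is a $2^k$th power in $L_0$ for all $k$. Since $L_0$ is finitely generated, $L_0^*$ is free abelian modulo torsion. Thus $u$ is a root of unity, and is fixed by the perfect group $\An$. This gives $f'(\alpha_2)=f'(\alpha_3)$, and by double transitivity all $f'(\alpha_i)$ are equal. As $\deg(f')<n$, the polynomial $f'$ is constant.
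\end{proof}

\section{Proof of Lemmas \ref{one}, \ref{two} and \ref{three}}
\label{pl}

We begin with some linear algebra of graphs. View $\bM=M/2M$ as the space of graphs on $\{1,\dots,n\}$, and let $\langle\,,\rangle$ count common edges modulo $2$. Let $E\subset\bM$ be the subspace of graphs all of whose degrees are even. It has dimension $\binom n2-n+1$ and is spanned by the triangles. Let $W$ be the span of the quadrilaterals ($4$-cycles). Two triangles with one common edge add up to a quadrilateral, so $W$ is the hyperplane of graphs in $E$ with an even number of edges. The submodule $M_0\subset M$ is pure of rank $\binom n2-n$ and contains all $e_{ij}-e_{jk}+e_{kl}-e_{li}$. Hence
$$M_0/2M_0=W.$$
The group $\An$ is transitive on quadrilaterals and on hexagons, since each of them is preserved by an odd permutation. The three quadrilaterals on four given vertices add up to $0$. Consequently,
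\begin{equation}
\label{noinv}
\text{$W$ has no nonzero $\An$-invariant linear form.}
\end{equation}

Let $\chi:\Pi\to 1+4\Z_2$ be the cyclotomic character. By (F2), if $h\in\Pi$ lies over $s\in\Sn$ then
\begin{equation}
\label{conj}
\lambda(hxh^{-1})=\chi(h)\,s\lambda(x)\qquad(x\in P).
\end{equation}
The action on the square roots of the $x_i-x_j$ extends $\lambda\bmod 2$ to a homomorphism $\bl:\tP\to\bM$. It is $\Pi$-equivariant, because $\sqrt{-1}\in K$. Put $\tH=\rho_f(\Gal(K))$. This group contains $H$ as a normal subgroup.

The commutator induces an alternating bilinear map $[\,,]:\bM\times\bM\to T$, whose values span $T$. The braid $\sigma_1^2$ commutes with $\sigma_3^2$ and with $(\sigma_1\sigma_2)^3$, and $\lambda((\sigma_1\sigma_2)^3)=e_{12}+e_{13}+e_{23}$. Conjugating these relations, we get $[e_{ij},e_{kl}]=0$ and $[e_{ij},e_{ik}+e_{jk}]=0$ for distinct $i,j,k,l$. So $t_{ijk}=[e_{ij},e_{ik}]$ is symmetric in $i,j,k$, and these elements span $T$.

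\begin{lem}
\label{dihedral}
The $t_{ijk}$ form a basis of $T$. If $y\in\tP$ and $x\in P$, then $yxy^{-1}x^{-\chi(y)}$ lies in $\gamma_2$, and its class in $T$ is $[\bl(y),\bl(x)]$.
\end{lem}

\begin{proof}
Fix $i,j,k$ and put $u=(x_i-x_j)/(x_i-x_k)$. Both $u$ and $1-u$ are units on $U_n$. The action on the four roots $\pm\sqrt{1\pm\sqrt u}$ defines a homomorphism $\eta$ from $\tP$ to the dihedral group of order $8$. Its composition with the abelianization map to $\F_2^2$ is the action on $\sqrt u$ and $\sqrt{1-u}$. This composition factors through $\bl$; it sends the sides of the triangle $ijk$ to the three nonzero vectors and all other edges to $0$.

The commutator in the dihedral group takes values in its center $\F_2$ and is given by the determinant on $\F_2^2$. Hence $\eta$ induces a linear form on $T$ that equals $1$ on $t_{ijk}$ and $0$ on the other triples. This proves the first assertion. It also shows that the commutator of $\eta(y)$ and $\eta(x)$ is the coefficient of $t_{ijk}$ in $[\bl(y),\bl(x)]$. Finally, $yxy^{-1}x^{-\chi(y)}\in\gamma_2$ by \eqref{conj}, and $\eta(x)^{\chi(y)}=\eta(x)$ because $\chi(y)\equiv 1\bmod 4$.
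\end{proof}

Let $T_0\subset T$ be the hyperplane of sums of an even number of the $t_{ijk}$.

\begin{lem}
\label{bracket}
If $n\ge 5$ then $T_0\subset[E,E]=[E,W]$. If $n\ge 7$ then $T_0\subset[W,W]$.
\end{lem}

\begin{proof}
We have $[E,E]=[E,W]$ because $W$ is a hyperplane in $E$. Work in $T/[E,E]$ and let ``cycle'' mean triangle; or, for the second assertion, work in $T/[W,W]$ and let ``cycle'' mean quadrilateral. We must show that all $t_{ijk}$ become equal.

Given distinct $v,a,b,c,d$, there are enough vertices to form two cycles that meet only at $v$, one with edges $va,vc$ and the other with edges $vb,vd$. Their bracket gives
$$t_{vab}+t_{vbc}+t_{vcd}+t_{vda}=0.$$
So the sum $t_{vab}+t_{vbc}+t_{vca}$ does not change when $b$ is replaced by $d$. It therefore depends only on $v$; call it $s_v$. Next take two cycles that share the edge $vw$ and no other vertices. Their bracket is $s_v+s_w$, so all $s_v$ are equal to the same element $s$. For any four vertices,
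$$t_{abc}=s+(t_{abc}+t_{vab}+t_{vbc}+t_{vca}),$$
and the right side is symmetric in $v,a,b,c$. Thus $t_{abc}=t_{vab}$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{one}]
Choose $h\in\Gal(K)$ that permutes the roots as $(12)(67)$ in case (i), and as $(12)$ in case (ii). Put $y=\rho_f(h^2)\in\tP$ and $\Gamma=\bl(y)$. Let $\Delta$ be a graph stable under $h$, and let $b$ be the product of the $\alpha_i-\alpha_j$ over its edges, with $i<j$. Then $h(b)=\pm b$. So $h(\sqrt b)/\sqrt b$ is a fourth root of unity, which lies in $K$, and therefore
\begin{equation}
\label{sign}
(-1)^{\langle\Gamma,\Delta\rangle}=h^2(\sqrt b)/\sqrt b=h(b)/b.
\end{equation}
If $\Delta\in W$ is the union of the triangles $123$ and $345$, then $h(b)=-b$. So the form $\langle\Gamma,\cdot\rangle$ is nonzero on $W$, and by \eqref{noinv} it is not $\An$-invariant. Hence there are $a\in H$ and a quadrilateral $Q$ such that
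$$X=\lambda(aya^{-1}y^{-1})\in\lambda(H\cap P)$$
satisfies $\langle X,Q\rangle=1$. Let $a_1,b_1,a_2,b_2$ be the consecutive vertices of $Q$.

The rest is a variant of the proof of James's submodule theorem \cite{James}. By Nakayama's lemma and the transitivity of $\An$, it suffices to find an element of $\lambda(H\cap P)\cap M_0$ that reduces to a quadrilateral modulo $2$.

In case (ii) the module $\lambda(H\cap P)$ is $\Sn$-stable by \eqref{conj}. The element $(1-(a_1a_2))(1-(b_1b_2))X$ is an odd multiple of $e_{a_1b_1}-e_{a_2b_1}+e_{a_2b_2}-e_{a_1b_2}$, and we are done.

In case (i) choose two more vertices $a_3,b_3$, and put
$$s=(a_1a_2a_3),\qquad s'=(b_1b_2b_3),\qquad \theta=(2-s-s^2)(2-s'-s'^2)\in\Z[\An].$$
The operator $\theta$ kills all edges other than the $a_ib_j$, and maps $M$ into $M_0$. It is self-adjoint and fixes $Q\in\bM$. Hence $\langle\theta X,Q\rangle=1$. So $\theta X\bmod 2$ is a nonempty subgraph of the complete bipartite graph on $\{a_i\}$ and $\{b_j\}$, with even degrees. Such a graph is a quadrilateral or a hexagon. In the latter case the reduction of $\lambda(H\cap P)\cap M_0$ contains all hexagons, and the sum of the hexagons $123456$ and $123457$ is a quadrilateral.
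\end{proof}

\begin{proof}[Proof of Lemma \ref{two}]
Let $T_H$ be the image of $H\cap\gamma_2$ in $T$. By Lemmas \ref{one} and \ref{dihedral}, it contains $[\bl(\tH\cap\tP),W]$, and $\bl(\tH\cap\tP)\supset W$. In case (i), Lemma \ref{bracket} gives $T_H\supset T_0$.

In case (ii), apply \eqref{sign} to the complete graph and to the star of all edges at a vertex $k\ge 3$. We see that $\Gamma$ has an odd number of edges, and has even degree at each $k\ge 3$. With $s=(123)$, the graph $\Gamma+s\Gamma+s^2\Gamma$ therefore lies in $E\setminus W$. So $\bl(\tH\cap\tP)\supset E$, and again $T_H\supset T_0$.

It remains to exclude $T_H=T_0$. We use two representations of the braid group. The first is
$$\phi:\hB_n\to\Z_2^n\rtimes\Sn,\qquad \sigma_i\mapsto(\mathbf e_i,(i,i+1)),$$
where $\mathbf e_i$ is the $i$th basis vector. The braid relations are immediate, and $\phi$ restricts to $d$ on $P$.

The second is the well-known spin representation (see, e.g., \cite{Ivanov}). Let $\varepsilon_1,\dots,\varepsilon_n$ be an orthonormal basis of $\mathbf R^n$, viewed inside the Clifford algebra, and put
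$$\psi(\sigma_i)=(1+\varepsilon_i\varepsilon_{i+1})/\sqrt2\in\mathrm{Spin}(n).$$
The braid relations hold because $(1+a)(1+b)(1+a)=2(a+b)$ for anticommuting $a,b$ with $a^2=b^2=-1$. Let $\bar\psi$ be the composition of $\psi$ with $\mathrm{Spin}(n)\to\mathrm{SO}(n)$. It sends a braid to a signed permutation matrix lying over the permutation of that braid. The standard generators of $P_n$ are sent by $\psi$ to the elements $\pm\varepsilon_i\varepsilon_j$, which generate a finite $2$-group. So $\psi$ extends to $\hB_n$, and for $x\in P$ the matrix $\bar\psi(x)$ is diagonal with entries $(-1)^{d_i(x)}$. In particular, $\psi(N)\subset\{\pm1\}$. Since $\varepsilon_i\varepsilon_j$ and $\varepsilon_i\varepsilon_k$ anticommute, $\psi$ induces the character of $T$ with kernel $T_0$.

Suppose that $T_H=T_0$. Then $\psi(H\cap\gamma_2)=1$. By Lemma \ref{one}, the restriction of $\psi$ to $H\cap N$ is then an $\An$-invariant homomorphism $M_0\to\{\pm1\}$. By \eqref{noinv},
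\begin{equation}
\label{triv}
\psi(H\cap N)=1.
\end{equation}
Moreover, $\psi(H\cap P)$ is commutative. It follows that $\bar\psi(H\cap P)$ consists of scalars. Indeed, a non-scalar diagonal sign matrix, multiplied by its conjugate under a suitable $3$-cycle, changes exactly two signs. The $\An$-stable group $\bar\psi(H\cap P)$ would then contain all changes of two signs, and their lifts do not all commute.

Choose $a,b\in H$ lying over elements of $\A_4$ in such a way that $c=aba^{-1}b^{-1}$ lies over $(12)(34)$. Then $\bar\psi(c)$ fixes $\varepsilon_5,\dots,\varepsilon_n$, so the scalar $\bar\psi(c^2)$ is $1$. Thus $\bar\psi(c)$ is an involution whose $(-1)$-eigenspace is a plane. Hence $\psi(c)$ is a product of two orthogonal unit vectors, and
$$\psi(c^2)=-1.$$
On the other hand, $\phi(a)$ and $\phi(b)$ lie in $(\Z_2^4\rtimes\A_4)\times\Z_2^{n-4}$. So the vector part of their commutator $\phi(c)$ is supported on $\{1,2,3,4\}$ and has sum $0$. The same is then true of $d(c^2)$. Let $r\in H$ lie over $(12345)$, and put
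$$z=\prod_{k=0}^4r^kc^2r^{-k}\in H\cap P.$$
Then $d(z)=0$ and $\psi(z)=(-1)^5=-1$. This contradicts \eqref{triv}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{three}]
We work in the graded Lie algebra $\bigoplus_k\gamma_k/\gamma_k^2\gamma_{k+1}$ over $\F_2$. Its first three components are $\bM$, $T$ and $[\bM,T]$. Put $I=[W,T]$.

Since $(\sigma_1\sigma_2)^3$ commutes with $\sigma_1$ and $\sigma_2$, the triangle $ijk$ commutes with $t_{ijk}$. This triangle and $W$ span $E$, so $I=[E,T]$. By Lemma \ref{bracket} and the Jacobi identity,
$$[\bM,T_0]\subset[\bM,[E,E]]\subset[E,T]=I.$$
Since $\sigma_1$ commutes with $\sigma_3$ and $\sigma_4$, each edge commutes with every $t_{ijk}$ disjoint from it. Such a triple exists because $n\ge5$, and together with $T_0$ it spans $T$. Thus $I=[\bM,T]$.

This means that $\gamma_3=[N,\gamma_2]\gamma_3^2\gamma_4\subset N^2\gamma_4$. So the lower central series of the pro-$2$ group $P/N^2$ is constant from the third term on. Hence that term is trivial.
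\end{proof}

\section{No extra endomorphisms}
\label{noextra}

We use two known theorems. The first is due to Deligne (\cite[4.2.9]{D1}, \cite[1.3.9, 3.4.12, 3.4.13]{D2}). For an abelian scheme over a smooth connected variety over an algebraically closed field of characteristic $\ne2$, the identity component of the Zariski closure of the $2$-adic monodromy group is semisimple. The second is Tate's conjecture on endomorphisms, proven by Tate, Zarhin and Faltings (\cite{Z0}, \cite[Ch. VI]{FW}). For an abelian variety $X$ over a finitely generated field $k$ of characteristic $\ne 2$, the centralizer of $\Gal(k)$ on the rational Tate module $V_2(X)$ is $\End_k(X)\otimes\Q_2$.

\begin{thm}
\label{scheme}
Let $f$ be as in Theorem \ref{main}. Let $S\to U_{n,F}$ be a connected finite \'etale Galois cover of $2$-power degree, and let $s\in S(K_a)$ lie over $(\alpha_1,\dots,\alpha_n)$. Let $\mathcal X\to S$ be an abelian scheme such that $\pi_1(S)$ acts on $V_2(\mathcal X_s)$ through a pro-$2$ group. Then $\End^0(\mathcal X_s)$ coincides with the endomorphism algebra of the geometric generic fiber $\mathcal X^{\gen}$.
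\end{thm}

\begin{proof}
Passing to a larger cover of the same kind, we may assume that the $2$-torsion of $\mathcal X$ is constant. All our data descend to the quadratic closure of a finitely generated subfield of $K$, and conditions (i) and (ii) persist over subfields containing the coefficients of $f$. So we may assume that $K$ is finitely generated. Let $K_1$ be a finite extension of $K$ over which $S$, $\mathcal X$, $s$ and all endomorphisms of $\mathcal X_s$ are defined. Put $V=V_2(\mathcal X_s)$.

By Lemma \ref{quad}, $P_S=\pi_1^{(2)}(S)=\pi_1^{(2)}(S_{K_a})$ is an open subgroup of $P$. Its image in $\Aut(V)$ is the geometric monodromy group. Let $G^0$ be the identity component of the Zariski closure of this image. Taking $s$ as base point, we see that $\Gal(K_1F)$ acts on $V$ through $\rho_f(\Gal(K_1F))\subset P_S$. This is a subgroup of finite index in $H$. By Theorem \ref{image}(a), it contains a subgroup of finite index in $[P_S,P_S]$. So the Zariski closure of its image contains $[G^0,G^0]$, which equals $G^0$ by Deligne's theorem.

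Let $u\in\End(\mathcal X_s)$. It commutes with $\Gal(K_1)$, and hence with $G^0$. The point $s$ gives a decomposition
$$\pi_1(S_{K_1})=\pi_1(S_{K_a})\rtimes\Gal(K_1).$$
The centralizer of $u$ in this group contains the second factor and an open subgroup of the first, so it is open. Applying Tate's conjecture over the corresponding finite extension of $K_1(S)$, we get $u\in\End(\mathcal X^{\gen})\otimes\Q_2$. Therefore the specialization embedding $\End^0(\mathcal X^{\gen})\hookrightarrow\End^0(\mathcal X_s)$ becomes surjective over $\Q_2$. So it is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We place $Y$ in a family to which Theorem \ref{scheme} applies. The fiber of $U_{n+1}\to U_n$ over $(\alpha_1,\dots,\alpha_n)$ is $\P^1\setminus\{\alpha_1,\dots,\alpha_n,\infty\}$. In the notation of (F3), the cover $Y$ corresponds to an open subgroup $\pi_Y\subset\pi$. Choose an open normal subgroup $O$ of $\hP_{n+1}=\pi_1^{(2)}(U_{n+1,F})$ with $O\cap\pi\subset\pi_Y$. Its image in $\hP_n$ defines a connected Galois cover $S\to U_{n,F}$ of $2$-power degree, with a point $s$ over $(\alpha_1,\dots,\alpha_n)$.

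The subgroup $O\pi$ corresponds to $U_{n+1}\times_{U_n}S$, which is the complement of $n+1$ disjoint sections in $\P^1_S$. The subgroup $O\pi_Y$ defines a finite \'etale cover of this complement. Since $O\pi_Y\cap\pi=\pi_Y$, its fiber over $s$ is the given cover of the punctured line. The ramification is tame. So, by Abhyankar's lemma \cite[Exp. XIII, \S5]{SGA1}, the normalization of $\P^1_S$ in this cover is a smooth proper curve $\mathcal Y\to S$ with $\mathcal Y_s=Y$. Over the completed local ring of $S_{K_a}$ at $s$ it is the deformation considered in Section \ref{mainr}.

The $2$-adic Tate module of $J(Y)$ is a quotient of $\pi_Y$, and the action of $\pi_1(S)$ on it is induced by conjugation in the pro-$2$ group $O\pi_Y$. It remains to apply Theorem \ref{scheme} to the jacobian of $\mathcal Y/S$.
\end{proof}

\section{Counterexamples and complements}

\begin{ex}[The groups $\A_5$ and $\A_6$]
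\label{small}
Let $k$ be an algebraically closed field of characteristic $3$ and $K=k(z)$. The polynomial $f=x^5-zx^3+1$ has Galois group $\A_5$, and $J(C_f)$ is supersingular \cite[\S 6]{Z3}.

For $n=6$ take $f=x^6+x+z$. Its discriminant is constant, so $\Gal(f)\subset\A_6$. The polynomial $(f(x)-f(y))/(x-y)=(x-y)^2(x+y)^3+1$ is irreducible, so $\Gal(f)$ is doubly transitive. It is therefore $\A_6$ or $\mathrm{PSL}_2(\F_5)$. The inertia group at $z=\infty$ is transitive and has a normal Sylow $3$-subgroup. Inside $\mathrm{PSL}_2(\F_5)$ such a group would have order $6$, would act regularly, and so would contain an odd permutation. Hence $\Gal(f)=\A_6$. The Cartier--Manin matrix of $C_f$ is $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. So the abelian surface $J(C_f)$ has $3$-rank $0$, and hence is supersingular.

The generic jacobian of dimension $2$ is not supersingular. Thus the bound $n\ge 7$ in Theorem \ref{main}(i) cannot be lowered. Since Section \ref{noextra} uses only the inclusion $N\subset H$, this inclusion fails for both polynomials.
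\end{ex}

\begin{rem}
Let $k$ be algebraically closed of any characteristic $\ne2$, and let $G$ be a closed subgroup of $\hB_n$. Let $K$ be the fixed field of the preimage of $G$ under the surjection $\Gal(k(V_n))\to\hB_n$, and let $f$ be the universal polynomial. Then $H$ is the smallest closed normal subgroup of $G$ with pro-$2$ quotient. This has three consequences.

First, Theorem \ref{image} contains a purely group-theoretic statement: \emph{a closed subgroup of $\hB_n$ that maps onto $\An$ with $n\ge7$, or onto $\Sn$ with $n\ge5$, contains $N$.}

Second, taking for $G$ the preimage under $\phi$ of the perfect group $2^m\Lambda\rtimes\An$, we see that every value $0\le m\le\infty$ occurs. In particular, $N$ cannot be replaced by a larger subgroup of $\hP_n$.

Third, taking for $G$ the groups $H$ of Example \ref{small}, we see that Theorem \ref{image}(a) fails for $\A_5$ and $\A_6$ in every characteristic $\ne 2$. We do not know whether Theorem \ref{main} nevertheless holds for these two groups when $\fchar(K)\ne3$. For $Y=C_f$ it does, by \cite{Z1,Z3}.
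\end{rem}

\begin{ex}[Other monodromy groups]
For each $n\ge5$, Theorem \ref{main} fails if arbitrary covers are allowed. Let $Y$ be the complex elliptic curve $y^2=x^3+x$, which has complex multiplication. The functions on $Y$ with a pole of order at most $n-1$ at the origin, and no other poles, form a space of dimension $n-1$. Let $u$ be its generic element, defined over $K=\C(c_1,\dots,c_{n-1})$.

The $n$ zeros of $du$ form the generic divisor of a linear system. This system has no base points and maps $Y$ birationally onto its image, as one sees from $dx$, $dy$ and $d(x^2)$. By the uniform position theorem \cite[Ch. III, \S1]{ACGH}, $\Gal(K)$ permutes the zeros as $\Sn$. The values of $u$ at them are therefore either distinct or all equal. They are not all equal, since a cover of $\P^1$ with two branch points has genus $0$. So $u:Y\to\P^1$ is branched at $\infty$ and at the roots of a polynomial with Galois group $\Sn$.

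The $n$ finite branch points of the generic deformation are algebraically independent over $\C$. A curve of genus $1$ defined over $\C$ carries, up to translation, only an $(n-1)$-dimensional family of such maps. So $Y^{\gen}$ has transcendental $j$-invariant, and has no complex multiplication.
\end{ex}

\section{A corollary}

Theorem \ref{main} reduces the computation of $\End^0(J(Y))$ to the generic case, where topological monodromy is available. We carry this out for cyclic covers. In characteristic zero the next statement is known \cite{Z4,Xue}, and for $q=2$ it is Zarhin's equality $\End(J(C_f))=\Z$.

\begin{thm}
\label{super}
Let $K$ be a field with $\fchar(K)\ne2$, let $f$ be as in Theorem \ref{main}, and let $q=2^r\ge2$. Let $C_{f,q}$ be the smooth projective model of $y^q=f(x)$. Then
$$\End^0(J(C_{f,q}))\cong\prod_{i=1}^r\Q(\zeta_{2^i}),$$
where $\zeta_{2^i}$ is a primitive $2^i$th root of unity.
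\end{thm}

\begin{proof}
The deck transformations generate a subalgebra isomorphic to the right side, of dimension $q-1$. By Theorem \ref{main}, it suffices to show that the endomorphism algebra for the generic curve $y^q=\prod(x-x_i)$ has dimension at most $q-1$. This curve extends to a smooth proper family over $U_{n,\Z[1/2]}$. So, as in Section \ref{fund}, its geometric $2$-adic monodromy group is the same as over $\C$.

Let $C$ be a complex fiber, $G$ the Zariski closure of $B_n$ acting on $\mathrm H^1(C,\C)$, and $G^0$ its identity component. Endomorphisms of the generic jacobian commute with a subgroup of finite index in the monodromy group. So it is enough to prove that the centralizer of $G^0$ has dimension $q-1$.

Under the deck group, $\mathrm H^1(C,\C)$ is the sum of eigenspaces $V_\zeta$, where $\zeta^q=1$ and $\zeta\ne1$. With suitable indexing, $V_\zeta$ is an irreducible $B_n$-module of dimension $n-1$ or $n-2$, on which $\sigma_i-1$ has rank one and $\det(\sigma_i)=-\zeta$ \cite[\S\S3--5]{McMullen}. We show that the $V_\zeta$ are irreducible and pairwise non-isomorphic $G^0$-modules.

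A pseudo-reflection that permutes the summands of a direct sum nontrivially has determinant $-1$. As $\zeta\ne1$, the $B_n$-module $V_\zeta$ is primitive. By Clifford's theorem, $V_\zeta=A\otimes A'$, where $G^0$ acts irreducibly on $A$ and trivially on $A'$, and $\sigma_1$ acts as $a\otimes a'$.

Suppose that both factors have dimension $\ge2$. One of $a,a'$ is not a scalar, say $a$. Putting $a'$ in triangular form, we see that $a\otimes a'-1$ has rank $\ge2$, a contradiction.

Suppose that $\dim(A)=1$. Then $G^0$ acts by scalars of determinant $1$, hence trivially, and $B_n$ has finite image on $V_\zeta$. This is impossible for $\zeta=-1$, when $\sigma_1$ is a transvection. For the other $\zeta$, the reflection $\sigma_1$ has order $\ge4$, whereas a finite primitive complex reflection group of rank $\ge3$ contains only reflections of order $2$ or $3$ \cite{ST}.

So $V_\zeta$ is $G^0$-irreducible. If $V_\zeta\cong V_\xi$ as $G^0$-modules, then by Schur's lemma $V_\xi\cong V_\zeta\otimes\nu$ for a character $\nu$ of $G$. On both $V_\zeta$ and $V_\xi$ the only multiple eigenvalue of $\sigma_1$ is $1$. Hence $\nu(\sigma_1)=1$, and comparing determinants gives $\zeta=\xi$.
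\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves I}. Springer, 1985.

\bibitem{BK} A. Brumer, K. Kramer, \emph{Large $2$-adic Galois image and non-existence of certain abelian surfaces over $\Q$}. arXiv:1701.01890.

\bibitem{DN} M. B. Day, T. Nakamura, \emph{Quotients of the braid group that are extensions of the symmetric group}. arXiv:2401.00349.

\bibitem{D1} P. Deligne, \emph{Th\'eorie de Hodge II}. Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{D2} P. Deligne, \emph{La conjecture de Weil II}. Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{FW} G. Faltings, G. W\"ustholz et al., \emph{Rational points}. Vieweg, 1984.

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}. Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem{Hoshi} Y. Hoshi, \emph{Galois-theoretic characterization of isomorphism classes of monodromically full hyperbolic curves of genus zero}. Nagoya Math. J. \textbf{203} (2011), 47--100.

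\bibitem{Ivanov} D. A. Ivanov, \emph{Non-abelian statistics of half-quantum vortices in $p$-wave superconductors}. Phys. Rev. Lett. \textbf{86} (2001), 268--271.

\bibitem{James} G. D. James, \emph{The representation theory of the symmetric groups}. Lecture Notes in Math. \textbf{682}, Springer, 1978.

\bibitem{Knudsen} F. Knudsen, \emph{The projectivity of the moduli space of stable curves II}. Math. Scand. \textbf{52} (1983), 161--199.

\bibitem{LSTX} A. Landesman, A. Swaminathan, J. Tao, Y. Xu, \emph{Hyperelliptic curves with maximal Galois action on the torsion points of their Jacobians}. arXiv:1705.08777.

\bibitem{MT} M. Matsumoto, A. Tamagawa, \emph{Mapping-class-group action versus Galois action on profinite fundamental groups}. Amer. J. Math. \textbf{122} (2000), 1017--1026.

\bibitem{McMullen} C. T. McMullen, \emph{Braid groups and Hodge theory}. Math. Ann. \textbf{355} (2013), 893--946.

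\bibitem{Osada} H. Osada, \emph{The Galois groups of the polynomials $X^n+aX^l+b$}. J. Number Theory \textbf{25} (1987), 230--238.

\bibitem{Serre} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}. Vieweg, 1989.

\bibitem{ST} G. C. Shephard, J. A. Todd, \emph{Finite unitary reflection groups}. Canad. J. Math. \textbf{6} (1954), 274--304.

\bibitem{Xue} J. Xue, \emph{Endomorphism algebras of Jacobians of certain superelliptic curves}. arXiv:0902.4657.

\bibitem{Y1} J. Yelton, \emph{An abelian subextension of the dyadic division field of a hyperelliptic Jacobian}. arXiv:1802.10504.

\bibitem{Y2} J. Yelton, \emph{Lifting images of standard representations of symmetric groups}. arXiv:1903.06148.

\bibitem{Z0} Yu. G. Zarhin, \emph{Abelian varieties in characteristic $p$}. Mat. Zametki \textbf{19} (1976), 393--400.

\bibitem{Z1} Yu. G. Zarhin, \emph{Hyperelliptic jacobians without complex multiplication}. Math. Res. Lett. \textbf{7} (2000), 123--132.

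\bibitem{Z2} Yu. G. Zarhin, \emph{Very simple $2$-adic representations and hyperelliptic jacobians}. Moscow Math. J. \textbf{2} (2002), 403--431.

\bibitem{Z3} Yu. G. Zarhin, \emph{Non-supersingular hyperelliptic jacobians}. Bull. Soc. Math. France \textbf{132} (2004), 617--634.

\bibitem{Z4} Yu. G. Zarhin, \emph{Endomorphism algebras of superelliptic jacobians}. Progr. Math. \textbf{235}, Birkh\"auser, 2005, 339--362.

\bibitem{Z5} Yu. G. Zarhin, \emph{Endomorphisms of ordinary superelliptic jacobians}. arXiv:1908.11715.

\bibitem{Z6} Yu. G. Zarhin, \emph{Superelliptic jacobians and central simple representations}. arXiv:2305.12022.

\end{thebibliography}

\end{document}
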